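\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\title[On the failure of the Hodge-Newton decomposition]{On the failure of the Hodge-Newton decomposition for $p$-divisible $\mathcal{O}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\oo}{\mathcal O}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\unu}{{\overline{\mu}}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\cc}{\mathbb C}
\newcommand{\oU}{\overline U}
\newcommand{\oP}{\overline P}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
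\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
The Hodge-Newton decomposition of Katz, Kottwitz and Mantovan--Viehmann splits an $F$-crystal with additional structure at a breakpoint of the Newton polygon that lies on the Hodge polygon.

We drop the condition on the Hodge polygon and allow any partition of the Newton slopes. For all split reductive groups and their unramified restrictions of scalars, and for all Hodge and Newton points, we compute exactly how far the decomposition can fail. The answer is the value of a shortest path problem in the root system. For $p$-divisible $\oo$-modules and a breakpoint, it is also the least possible codimension of the locus of deformations to which the slope filtration lifts.
\end{abstract}
\maketitle

\section{Introduction}

We study how an $F$-crystal with additional structure sits inside the slope decomposition of its isocrystal. The basic objects are those of Mantovan and Viehmann \cite{MV}, and we recall them first. Let $k$ be an algebraically closed field of characteristic $p$, and let $B$ be the unramified extension of $\qq_p$ of degree $r$. An $F$-crystal of $\oo_B$-modules over $k$ is a finite free $W(k)$-module $\La$ with an injective $\sigma$-linear map $F$ and a commuting action of $\oo_B$. The action gives a grading $\La=\bigoplus_{\tau\in\zz/r\zz}\La^{(\tau)}$, whose summands have a common rank $d$.

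Let $m_\tau\in\zz^d$ be the relative position of $\La^{(\tau)}$ and $F\La^{(\tau-1)}$, in increasing order. Put $\unu'=\sum_\tau m_\tau$, and let $\nu'\in\qq^d$ be the list of slopes of $F^r$ on $\La^{(\tau)}$. These are the $r$-reductions of the $\sigma$-invariant Hodge polygon and of the Newton polygon. If $\La$ is the contravariant Dieudonn\'e module of a $p$-divisible $\oo_B$-module $H$, then $m_\tau$ consists of $f(\tau)$ ones and $d-f(\tau)$ zeros, and $(d,f)$ is the \emph{type} of $H$.

\begin{defn}
A slope splitting of $N=\La[1/p]$ is a decomposition $N=N_1\oplus N_2$ into nonzero sub-isocrystals without a common slope. We write $rd_1,rd_2$ for their heights, and list the slopes of $N_1$ first in $\nu'$. The splitting belongs to a breakpoint if the slopes of $N_1$ are smaller than those of $N_2$. We put
$$\ell_\tau(\La)=\operatorname{length}\ \La^{(\tau)}\big/\big((\La^{(\tau)}\cap N_1)\oplus(\La^{(\tau)}\cap N_2)\big).$$
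\end{defn}

If the splitting belongs to a breakpoint lying on $\unu'$, then all $\ell_\tau$ vanish. This is the Hodge-Newton decomposition. In \cite{MV} it is proved for unramified reductive groups, and it is extended to a filtration of families in characteristic $p$ and, under a further hypothesis, of deformations. We treat the same three situations without assuming that the polygons touch.

\subsection{The decomposition over a field}

Let $E$ be a non-archimedean local field of residue characteristic $p$ with uniformizer $\ve$. Let $L$ be its complete unramified extension with residue field $k$, and $\sigma$ the Frobenius of $L$ over $E$. Let $G$ be a connected reductive group over $\oo_E$ which splits over the unramified extension of degree $r$, and let $K=G(\oo_L)$. Fix opposite Borel subgroups $P_0=TU$ and $\oP_0=T\oU$ over $\oo_E$. Let $\alpha_i$ and $\varpi_i$, for $i\in I$, be the simple roots and the fundamental weights of $G_L$, the latter taken in the rational span of the roots. We write $\eta^+$ for the dominant conjugate of $\eta\in X_*(T)_\qq$, and $\preceq$ for the rational dominance order.

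Let $M$ be a standard Levi subgroup over $\oo_E$, with simple roots indexed by $I_M$. Let $b\in M(L)$ have $M$-dominant Newton point $\nu$. We assume that \emph{$M$ contains the centralizer of $\nu$}, but not that $\nu$ is dominant for $G$. For dominant $\mu\in X_*(T)$, with Galois average $\unu$, the affine Deligne-Lusztig set is
$$X_\mu(b)=\{x\in G(L)/K\mid x^{-1}b\sigma(x)\in K\ve^\mu K\}.$$
For $x\in U(L)\ve^\xi K\cap\oU(L)\ve^{\overline\xi}K$ put $n_i(x)=\pr{\varpi_i}{\xi-\overline\xi}$. These non-negative integers are widths of Arthur's polytope of $x$, see \cite{Ar}. Those with $i\notin I_M$ all vanish if and only if $x\in M(L)K/K$. For $GL_d$ they are the lengths defined above.

\begin{defn}
A path of type $\mu$ to $\nu$ is a finite family $(\eta_j)$ in $X_*(T)_\qq$ with $\sum\eta_j=\nu$ and $\sum\eta_j^+=\mu$. We put
$$|\eta|_i=\frac12\sum_{\alpha>0}\pr{\varpi_i}{\alpha^\vee}\,|\pr\alpha\eta|,\qquad
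c_i(\mu,\nu)=\min\Big(\sum_j|\eta_j|_i\Big)-|\nu|_i,$$
where the minimum is taken over the paths of type $\mu$ to $\nu$.
\end{defn}

A path exists if and only if $\nu^+\preceq\mu$. Within its Weyl chamber, each step can be split into a central part and multiples of conjugates of fundamental coweights. Hence the minimum is the value of a finite linear program, and $c_i$ is continuous and piecewise linear in $(\mu,\nu)$.

\begin{thm}\label{thm1}
Assume that $X_\mu(b)\neq\emptyset$.
\begin{enumerate}
\item For all $x\in X_\mu(b)$ and $i\notin I_M$ we have $n_i(x)\le r\,c_i(\unu,\nu)$.
\item Let $G$ be the restriction of scalars of a split group from the unramified extension of degree $r$. For each of the $r$ factors of $G_L$ there is an $x\in X_\mu(b)$ at which equality holds for all $i\notin I_M$ belonging to this factor.
\end{enumerate}
In particular, if $G$ is split, then
$$\max_{x\in X_\mu(b)}n_i(x)=c_i(\mu,\nu)\qquad(i\notin I_M),$$
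and a single point attains all of these maxima.
\end{thm}

The hypothesis of the Hodge-Newton decomposition forces $c_i=0$. Thus we recover the bijection of \cite{MV}, Theorem 6, which goes back to Katz \cite{Ka} and Kottwitz \cite{Ko2}; see Remark \ref{remHN}. Its extension to parahoric level by G\"ortz, He and Nie \cite{GHN} keeps that hypothesis. Without the hypothesis, the boundedness of $n_i$ follows from the finiteness theorem of Rapoport and Zink \cite{RZ2}. The model for an exact answer is the theorem of Goresky, Kottwitz and MacPherson \cite{GKM} on affine Springer fibers, where Arthur's polytope is largest at the regular points.

We now specialize to $GL_d$, with increasing vectors as the dominant ones, and write $c=c_{d_1}(\unu',\nu')$.

\begin{cor}\label{cor1}
Fix an $F$-crystal of $\oo_B$-modules and a slope splitting of its isocrystal $N$. Let $\La$ run through the $F$-crystals of $\oo_B$-modules in $N$ with the same relative positions $(m_\tau)$. Then for every $\tau$ the maximum of $\ell_\tau(\La)$ is $c$.
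\end{cor}

\begin{remark}
Part (2) of Theorem \ref{thm1} also applies to symplectic groups over $B$ and to the split exceptional groups. For other non-split groups, such as unitary groups, we prove only the inequality. For $r>1$ we do not determine the maximum of $\sum_\tau\ell_\tau$.
\end{remark}

\subsection{The filtration for families in characteristic $p$}

Let $A$ be an $\mathbb F_{p^r}$-algebra which is perfect, or regular and noetherian. Let $\tilde A$ be a $p$-adically complete flat lift of $A$ with a lift $\sigma$ of Frobenius. Here an $F$-crystal of $\oo_B$-modules is a finite projective $\tilde A$-module $\La$ with an isogeny $F:\sigma^*\La\to\La$ and a commuting action of $\oo_B$.

\begin{thm}\label{thm2}
Assume that $(x_1,x_2)$ is a breakpoint of the Newton polygon of $F$ at every geometric point of $\Spec A$. Let $C$ be an integer which bounds the corresponding constants $c$.

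Then $\La[1/p]$ has a unique direct summand $N_1$ which is stable under $F$ and $\oo_B$ and has the first $x_1$ slopes at every point. For all $\tau$ and $j$, the module $\wedge^jN_1^{(\tau)}$ is the image of a projector $\pi$ of $\wedge^j\La^{(\tau)}[1/p]$ such that $p^C\pi$ is integral. If $A$ is perfect, then $N_1$ has a unique $F$-stable complement, and the projectors which it defines have this property.
\end{thm}

For $C=0$ and $j=1$ this says that $\La\cap N_1$ is a direct summand, as in \cite{Ka}, Theorem 2.4.2 and \cite{MV}, Theorem 8. Over smooth varieties the existence of $N_1$ is known, see \cite{Ke}, Section 4. The point of Theorem \ref{thm2} is the bound on the denominators. For $j=d_1$ the bound in its last assertion is optimal, by Corollary \ref{cor1}.

\subsection{The filtration for deformations of $p$-divisible $\oo_B$-modules}

Let $H$ be a $p$-divisible $\oo_B$-module of type $(d,f)$ over $k$, with a slope splitting. The submodule $\La\cap N_1$ defines an exact sequence $0\to H_2\to H\to H_1\to0$. Let $(d_1,f_1)$ and $(d_2,f_2)$ be the types of $H_1$ and $H_2$. They vary within the isogeny class. Put
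$$\theta(H)=\sum_\tau f_1(\tau)\big(d_2-f_2(\tau)\big),\qquad
\theta_0=\sum_{j\le d_1<l}\max(0,\nu'_j-\nu'_l).$$
Note that $\theta_0=0$ if the splitting belongs to a breakpoint.

\begin{thm}\label{thm3}
In the deformation space of $H$ over $W(k)$, the locus where $H_2$ lifts is closed and formally smooth of codimension $\theta(H)$, and the lift is unique. If $H'$ runs through the $p$-divisible $\oo_B$-modules of type $(d,f)$ isogenous to $H$, then for every $\tau$
$$\max_{H'}\ \ell_\tau(H')=c=\min_{H'}\ \theta(H')-\theta_0 .$$
\end{thm}

The first assertion is a routine application of Grothendieck-Messing theory. At a breakpoint on $\unu'$ one has $\theta(H)=0$, so the filtration always lifts. This is \cite{MV}, Theorem 10 if the polygons agree up to the breakpoint. That condition was removed by Shen \cite{Sh} and Hong \cite{Ho}, and Marrama \cite{Ma} treats ramified $B$ over valuation rings. The second assertion of Theorem \ref{thm3} says that at an arbitrary breakpoint the worst failure to split equals the mildest failure to lift.

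For example, consider a breakpoint. If $B=\qq_p$, then $c=\dim H_1\cdot\dim H_2^\vee$, which can also be extracted from \cite{Vi}, Section 4. If $H$ has two slopes and $d_1=d_2=f(\tau)$ for all $\tau$, then $\theta=\sum_\tau f_1(\tau)^2$. Writing $\dim H_1=ur+u'$ with $0\le u'<r$, we get $c=ru^2+(2u+1)u'$.

\medskip
Section \ref{sec2} collects facts on split groups. In Section \ref{sec3} we prove the upper bound for ordinary conjugacy classes over the field of Puiseux series, using the Vinberg monoid. In Section \ref{sec4} total positivity transfers it to $\sigma$-conjugacy classes. Section \ref{sec5} shows that the bound is attained on Steinberg's cross-section for a bipartite Coxeter element. The last two sections treat families and deformations.

\section{Split groups over valued fields}\label{sec2}

Unless stated otherwise, $G$ is from now on split. We fix a pinned model over $\zz$, with root homomorphisms $x_\alpha$ and $\varphi_i:SL_2\to G$. We take points in valued fields which are unions of discretely valued ones. We write $v$ for the valuation, $|a|=\exp(-v(a))$, $\oo$ for the valuation ring, and $K=G(\oo)$. Whenever $\ve$ occurs, $v(\ve)=1$, and $\ve^\eta$ for rational $\eta$ refers to a fixed compatible system of roots of $\ve$. The \emph{type} of $g$ is the dominant rational cocharacter in its Cartan decomposition.

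For a weight $\lambda$, let $V_\lambda$ be a $G$-stable $\zz$-form of the irreducible representation with extremal weight $-\lambda$. Let $e_\lambda$ generate this weight space, let $e_\lambda^*$ be the corresponding coordinate, and let $\pi_\lambda=e_\lambda\otimes e_\lambda^*$. We use the maximum norm on vectors and matrices. Let $\lambda$ be dominant. Then $\log\|g\|=\pr\lambda{\type g}$ on $V_\lambda$, so that $\type(gg')\preceq\type g+\type g'$. The Iwasawa decompositions give
\begin{equation}\label{eqn}
n_\lambda(h):=\pr\lambda{\xi-\overline\xi}=\log\|h^{-1}\pi_\lambda h\|=\log\|h^{-1}e_\lambda\|+\log\|h^{-1}e_{-\lambda}\|.
\end{equation}
The coweight $\xi-\overline\xi$ can be computed in the adjoint group. If $\lambda$ is a character of $M$, then $n_\lambda$ is left invariant under $M$.

Suppose moreover that $\pr\lambda{\alpha_i^\vee}>0$ for all $i\notin I_M$, and let $u$ lie in the unipotent radical of $MP_0$. Then $n_\lambda(u)=\log\|u^{-1}e_\lambda\|$. This vanishes if and only if the image of $u^{-1}$ in $G/M\oP_0$ reduces into the open cell, that is, if $u\in K$. This proves the characterization of $M(L)K$ stated in the introduction.

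For dominant $\lambda$ put
$$q_\lambda(\eta)=\sum_{\alpha>0}\pr\lambda{\alpha^\vee}\max(0,-\pr\alpha\eta),\qquad
\Delta_\lambda(t)=\prod_{\alpha>0}(1-\alpha(t))^{\pr\lambda{\alpha^\vee}}.$$
As $|\eta|_i-q_{\varpi_i}(\eta)$ is linear in $\eta$, we have
\begin{equation}\label{eqc}
c_i(\mu,\nu)=\min\Big(\sum_jq_{\varpi_i}(\eta_j)\Big)-q_{\varpi_i}(\nu).
\end{equation}
If $\lambda$ is a character of $M$, our assumption on $\nu$ gives
\begin{equation}\label{eqD}
\log|\Delta_\lambda(t)|=q_\lambda(\nu)\quad\text{for all $t\in T$ with $v(t)=\nu$.}
\end{equation}

\begin{remark}\label{remU}
Let $U'$ be the unipotent radical of a parabolic subgroup containing a Borel subgroup $P'\supset T$. Let $m\in P'$ have torus part $t$. Suppose that conjugation by $m^{-1}$ on $U'$ is defined over a ring $R$, and that $1-\beta(t)^{-1}\in R^\times$ for all roots $\beta$ of $U'$. Then $u\mapsto m^{-1}u^{-1}mu$ is an automorphism of the $R$-scheme $U'$. Indeed, it is triangular for the filtration by height, with diagonal entries $1-\beta(t)^{-1}$.
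\end{remark}

The first part of the next lemma is the group version of the rank one computation in \cite{GKM}. The second is an instance of the linear Hodge-Newton decomposition of \cite{KV}.

\begin{lemma}\label{lem1}
\begin{enumerate}
\item Let $t\in T(\oo)$ and $\alpha>0$. Assume that $\alpha(t)\ne1$ and that $1-\beta(t)\in\oo^\times$ for all other positive roots $\beta$. If $h^{-1}th\in K$, then $n_\lambda(h)\le\pr\lambda{\alpha^\vee}\,v(1-\alpha(t))$ for dominant $\lambda$. Equality holds if the reduction of $h^{-1}th$ is a regular element.
\item Let $t=t_0\ve^\eta$, where $t_0\in T(\oo)$ has regular reduction. If $h^{-1}th$ has type $\preceq\eta^+$, then $h\in TK$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a Borel subgroup $TU_\alpha U'$ for which $\alpha$ is simple, where $U'$ is the product of the other root groups. We may assume that $h=x_\alpha(a)u$ with $u\in U'$. Then $h^{-1}th=m\cdot(m^{-1}u^{-1}mu)$, where $m=t\,x_\alpha(a')$ and $a'=(1-\alpha(t)^{-1})a$. Both factors are integral, so $u$ is integral by Remark \ref{remU}. A computation in $SL_2$ gives $n_\lambda(h)=\pr\lambda{\alpha^\vee}\max(0,-v(a))$, and the inequality follows from $a'\in\oo$. If it is strict, then $1-\alpha(t)$ and $a'$ both reduce to zero. The reduction of $h^{-1}th$ is then conjugate to that of $t$, which is not regular.

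(2) Choose a Borel subgroup $TU'$ whose roots are non-positive on $\eta$. We may assume that $h\in U'$. By \cite{BT}, 4.4.4, an element of $U't$ of type $\preceq\eta^+$ lies in $tK$. Hence $t^{-1}h^{-1}th\in U'(\oo)$, and Remark \ref{remU} applies.
\end{proof}

Paths arise by retracting a segment of the building from infinity, as in the gallery model of \cite{GL}.

\begin{lemma}\label{lem2}
Let $P'\supset T$ be a Borel subgroup and $L_1$ a finite extension of $L$. Let $g\in P'(L_1)$ have type $\mu$ and torus part $t$. After adjoining a root of $\ve$, we can write
$$g=u_0\,\ve^{\eta_1}u_1\cdots\ve^{\eta_s}u_s,\qquad u_j\in P'(\oo),$$
where $(\eta_j)$ is a path of type $\mu$ to $v(t)$ and each $\eta_j^+$ is a multiple of $\mu$.
\end{lemma}

\begin{proof}
Let $g\in k_1\ve^\mu K$ with $k_1\in G(\oo_{L_1})$. Choose rational numbers $0=a_0<\dots<a_s=1$ such that each segment $[a_{j-1}\mu,a_j\mu]$ lies in a closed alcove for $L_1$. Adjoin a root of $\ve$ so that all $\ve^{a_j\mu}$ are defined. The Iwahori subgroup $\mathcal I_j\subset G(L_1)$ of the $j$-th alcove fixes $\ve^{a_{j-1}\mu}K$ and $\ve^{a_j\mu}K$. We have $k_1\in P'(L_1)w_j\mathcal I_j$ for some $w_j$ in the Weyl group. Put $\eta_j=(a_j-a_{j-1})w_j\mu$. Then there is $b_j\in P'$ with
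$$k_1\ve^{a_{j-1}\mu}K=b_jK,\qquad k_1\ve^{a_j\mu}K=b_j\ve^{\eta_j}K.$$
Take $u_0=b_1$ and $u_j=\ve^{-\eta_j}b_j^{-1}b_{j+1}$, where $b_{s+1}=g$.
\end{proof}

\section{Conjugacy classes in characteristic $0$}\label{sec3}

Let $\Omega=\bigcup_n\cc((\ve^{1/n}))$. In this section $G$ is semisimple and simply connected.

\begin{prop}\label{proplin}
Let $\lambda$ be dominant, let $t\in T(\Omega)$ be regular, and let $h\in G(\Omega)$ be such that $h^{-1}th$ has type $\preceq\mu$. For every path $(\eta_j)$ of type $\mu$ to $v(t)$,
$$n_\lambda(h)+\log|\Delta_\lambda(t)|\le\sum_jq_\lambda(\eta_j).$$
\end{prop}

Let $\rho_i$ be the representation on $V_{\varpi_i}$. Let $\mathcal A\subset\cc[T\times G]$ be the algebra of functions of $(z,g)$ generated by the $\alpha_i(z)$ and the entries of the matrices $\varpi_i(z)\rho_i(g)$. Up to normalization, it is the coordinate ring of the Vinberg monoid \cite{Vin}. A regular dominant cocharacter acting on $z$ gives it a positive grading. Put $\chi_i=\varpi_i(z)\tr\rho_i(g)$ and $D=\dim G/T$. The following lemma amounts to the known dimension of the nilpotent cone of this monoid, see \cite{Bo} and \cite{Ch}, Section 2.

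\begin{lemma}\label{lem3}
There are $y_1,\dots,y_D\in\mathcal A$ such that $\mathcal A$ is finite over the subalgebra generated by the $\alpha_i$, the $\chi_i$ and the $y_l$.
\end{lemma}

\begin{proof}
By graded Noether normalization, it suffices to show that the common zero set of the $\alpha_i$ and $\chi_i$ in $\Spec\mathcal A$ has dimension at most $D$. A point of this set is the reduction of an $\Omega$-valued point $(z,k_1\ve^{\mu'}k_2)$, where $k_1,k_2\in K$, $\mu=v(z)$ is regular dominant, and $\mu'\preceq\mu$ is dominant.

Let $J$ be the set of $i$ with $\pr{\varpi_i}{\mu-\mu'}=0$. For $i\notin J$ the $i$-th matrix reduces to zero. For $i\in J$ we have $\pr{\alpha_i}{\mu'}\ge\pr{\alpha_i}\mu>0$, so the matrix reduces to a nonzero multiple of $\bar k_1\pi_{\varpi_i}\bar k_2$. Thus the point is determined by $|J|$ scalars and the pair $(\bar k_1\oP_0,P_0\bar k_2)$, which lies in a variety of dimension $D$. Let $\bar k_2\bar k_1\in P_0w\oP_0$. For $i\in J$, the vanishing of $\chi_i$ means that $w\varpi_i\ne\varpi_i$. Hence $w$ has length at least $|J|$, and the pair lies in a subvariety of codimension at least $|J|$.
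\end{proof}

\begin{proof}[Proof of Proposition \ref{proplin}]
Let $Z\subset T\times T^{\rm reg}\times G$ be the closed subvariety of triples $(z,t,g)$ with $\tr\rho_i(g)=\tr\rho_i(t)$ for all $i$. Writing $g=h^{-1}th$ identifies it with $T\times T^{\rm reg}\times(T\backslash G)$. So $\Phi=\Delta_\lambda(t)\,h^{-1}\pi_\lambda h$ is a matrix of regular functions on $Z$. The entries of the $\rho_i$ generate $\cc[G]$. Hence, by Lemma \ref{lem3}, the morphism
$$(z,t,y):Z\longrightarrow T\times T^{\rm reg}\times\mathbb A^D$$
is finite. It is flat, because both sides are smooth and connected of the same dimension.

Call an $\Omega$-valued pair $(z,t)$ admissible if $v(z)$ is dominant and $v(t)^+\preceq v(z)$. Then the $\alpha_i$ and $\chi_i$ take integral values above $(z,t)$. So a conjugate $g$ of $t$ has type $\preceq v(z)$ if and only if all of $\mathcal A$ is integral at $(z,g)$, if and only if $y(z,g)\in\oo^D$.

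Consider the characteristic polynomials of the entries of $\Phi$ for the finite flat morphism above. The $n$-th coefficient of such a polynomial is a polynomial in $y$ over $\cc[T\times T^{\rm reg}]$. Let $\mathcal C$ be the finite set of pairs $(a,n)$, where $a$ is one of its coefficients. The largest root of a polynomial $X^m+a_1X^{m-1}+\dots+a_m$ has absolute value $\max|a_n|^{1/n}$, and the supremum of a polynomial on $\oo^D$ is its Gauss norm. Therefore, for admissible $(z,t)$,
\begin{equation}\label{eqsup}
\sup_{\type g\,\preceq\, v(z)}\|\Phi(z,t,g)\|=\max_{(a,n)\in\mathcal C}|a(z,t)|^{1/n}.
\end{equation}

Let $(a,n)\in\mathcal C$. Suppose that $a$ has a pole along a component of a divisor $\alpha(t)=1$. Take an $\oo$-valued point $(z,t)$ of $T\times T$, with $t$ regular, which reduces to a general point of this component. Then $|a(z,t)|>1$, whereas the left side of \eqref{eqsup} is at most $1$ by Lemma \ref{lem1}(1). Hence $a$ is a linear combination of characters $\phi(z)\phi'(t)$.

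Next take $z=z_0\ve^{\eta^+}$ and $t=t_0\ve^\eta$, with $\eta$ arbitrary and $z_0,t_0\in T(\cc)$ general. By Lemma \ref{lem1}(2), the left side of \eqref{eqsup} is $|\Delta_\lambda(t)|=\exp q_\lambda(\eta)$. No cancellation occurs in $a(z,t)$. So every character occurring in $a$ satisfies
$$-\pr\phi{\eta^+}-\pr{\phi'}\eta\le n\,q_\lambda(\eta)\qquad\text{for all }\eta.$$
Add these inequalities for $\eta=\eta_j$. For the given $t$ we obtain $\log|a(\ve^\mu,t)|\le n\sum_jq_\lambda(\eta_j)$. Now \eqref{eqn} and \eqref{eqsup} give the assertion.
\end{proof}

\section{The upper bound for affine Deligne-Lusztig sets}\label{sec4}

We use the following theorem of Berenstein and Zelevinsky (\cite{BZ}, Theorem 5.8). Let $e$ be an extremal vector of a fundamental representation, and let $\beta_1,\dots,\beta_m$ be any sequence of simple roots. Then each extremal coordinate of $x_{\beta_1}(a_1)\cdots x_{\beta_m}(a_m)e$ is, up to an overall sign, a polynomial in the $a_l$ with non-negative integer coefficients.

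The norm of a vector $ge$ is attained at an extremal coordinate. Indeed, by the Iwasawa decomposition we may assume that $g\in K$. The reduction of $ge$ then has a nonzero extremal coordinate by the Bruhat decomposition.

\begin{proof}[Proof of Theorem \ref{thm1}(1)]
First let $G$ be split. We show that $n_i(x)\le c_i(\mu,\nu)$ whenever $x^{-1}b\sigma(x)$ has type $\preceq\mu$.

We may replace $E$ by $E(\ve^{1/n})$, keeping $v(\ve)=1$. This multiplies the Kottwitz invariant of $b$ in $\pi_1(M)$ by $n$. For sufficiently divisible $n$, the elements $b$ and $\ve^\nu$ of $M(L)$ have the same Newton and Kottwitz invariants. By \cite{Ko1}, 4.13, we may thus assume that $b=\ve^\nu$. Let $TU'$ be a Borel subgroup for which $\nu$ is dominant. The elements $\ve^\xi$ commute with $b\sigma$, so we may assume that $x=u\in U'(L)$. After a further extension, we may also replace $G$ by the simply connected cover of its derived group, and $\mu,\nu$ by their projections to the span of the coroots. Put $\lambda=\varpi_i$ and $g=u^{-1}\ve^\nu\sigma(u)\in U'\ve^\nu$.

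The group $U'(\oo)$ is generated by the $x_\beta(\oo)$ with $\beta$ simple for $U'$. Indeed, the product of these root homomorphisms along a reduced word for the longest element is an open immersion $\mathbb G_m^{\dim U'}\to U'$ over $\zz$. As $k$ is infinite, every element of $U'(\oo)$ is a product of two $\oo$-valued points of its image.

Apply Lemma \ref{lem2} to $g$. The torus parts of the $u_j$ have product $1$, so we may assume that $u_j\in U'(\oo)$. Hence $g$ is a product of elements $x_{\beta_l}(a_l)$, with $\beta_l$ simple and $a_l\in\oo$, and of elements $\ve^{\eta_j}$ with $\sum\eta_j^+\preceq\mu$. Moving the latter to the right, we get
$$g=\prod_lx_{\beta_l}(a_l\ve^{s_l})\cdot\ve^\nu,\qquad s_l\in\qq.$$
Choose a regular $t_0\in T(\mathbb R)$ on which all roots are positive. Put $t=t_0\ve^\nu$ and
$$g'=\prod_lx_{\beta_l}(\ve^{s_l})\cdot t\ \in G(\Omega).$$
Moving the $\ve^{\eta_j}$ back shows that $g'$ has type $\preceq\mu$. By Remark \ref{remU}, $g'=h^{-1}th$ with $h\in U'(\Omega)$. For every $m\ge1$ we have
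\begin{align*}
u^{-1}\,\ve^{m\nu}\sigma^m(u)\ve^{-m\nu}&=\prod_{n=0}^{m-1}\prod_lx_{\beta_l}\big(\sigma^n(a_l)\,\ve^{s_l+n\pr{\beta_l}\nu}\big),\\
h^{-1}\,t^mht^{-m}&=\prod_{n=0}^{m-1}\prod_lx_{\beta_l}\big(\beta_l(t_0)^n\,\ve^{s_l+n\pr{\beta_l}\nu}\big).
\end{align*}
Apply both to $e=e_\lambda$ or $e=e_{-\lambda}$. By positivity, there is no cancellation in the extremal coordinates of the second vector. So its norm is at least that of the first.

The root groups of the centralizer of $\nu$ fix $e$, because $i\notin I_M$. Conjugation by $\ve^\nu$ and by $t$ contracts the other root groups of $U'$. Thus the two vectors tend to $u^{-1}e$ and $h^{-1}e$, and \eqref{eqn} gives $n_\lambda(u)\le n_\lambda(h)$. By Proposition \ref{proplin}, \eqref{eqc} and \eqref{eqD}, we have $n_\lambda(h)\le c_i(\mu,\nu)$.

Now let $G$ be unramified, and put $b_r=b\sigma(b)\cdots\sigma^{r-1}(b)$. Its Newton point with respect to $\sigma^r$ is $r\nu$. For $x\in X_\mu(b)$, the element $x^{-1}b_r\sigma^r(x)$ has type $\preceq r\unu$. The split case gives $n_i(x)\le c_i(r\unu,r\nu)=r\,c_i(\unu,\nu)$.
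\end{proof}

\begin{remark}\label{remHN}
Suppose that $\nu$ is dominant and that the Kottwitz invariant of $b$ in $M$ is the class of $\mu$. Then $\pr{\varpi_i}{\unu-\nu}=0$ for $i\notin I_M$. Every step of a path of type $\unu$ to $\nu$ therefore maximizes $\varpi_i$ on its Weyl orbit, which forces $q_{\varpi_i}(\eta_j)=0$. Thus $c_i=0$ and $X_\mu(b)\subset M(L)K/K$. The $M$-dominant type of such a point is a conjugate of $\mu$ with the same class, so it also maximizes these $\varpi_i$. It is therefore dominant and equal to $\mu$. Hence $X_\mu(b)=X^M_\mu(b)$.
\end{remark}

\section{Construction of an extremal point}\label{sec5}

\subsection{Steinberg's cross-section}\label{sec51}

Write $I=I_+\sqcup I_-$, where neither part contains two adjacent nodes. For $a\in\mathbb A^I$ put
$$s_i(a_i)=\varphi_i\begin{pmatrix}0&1\\-1&a_i\end{pmatrix},\qquad
\Sigma(a)=\prod_{i\in I_+}s_i(a_i)\prod_{i\in I_-}s_i(a_i).$$
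Then $\gamma=\Sigma(0)$ represents a Coxeter element, and the image of this map is $\Sigma=(\oU\cap\gamma U\gamma^{-1})\gamma$. Let $z\in T$, and let $t$ lie in the maximal torus of the simply connected cover. Then
\begin{equation}\label{eqconj}
t\,\Sigma(a)z\,t^{-1}=\Sigma(a')\,t'z,\qquad t'=\gamma^{-1}t\gamma\,t^{-1},\quad a'_i=a_i\varpi_i(t').
\end{equation}
The last formula follows from $e^*_{\varpi_i}(\Sigma(a)e_{\varpi_i})=a_i$. The map $t\mapsto t'$ is an isogeny. So if $G$ is semisimple, every geometric point of $\Sigma T$ is conjugate to one of $\Sigma$. It is therefore regular by \cite{St}, Theorem 1.4, in any characteristic.

Let $\overline L$ be an algebraic closure of $L$. For $g\in G(\overline L)$, let $\nu_g$ be the rational cocharacter that grades each representation by the valuations of the eigenvalues of $g$. Suppose that $\nu_g=h^{-1}\nu h$, and that $\lambda$ is a dominant character of $M$. We then put $n^\sharp_\lambda(g)=n_\lambda(h)$. This is independent of $h$, and invariant under conjugation by $K$.

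\begin{prop}\label{propext}
Let $G$ be adjoint and $\mu\in X_*(T)_\qq$ regular dominant. Let $g=\Sigma(a)\ve^\mu\in G(\overline L)$, with $v(a_i)>0$ for all $i$ and $\nu_g$ conjugate to $\nu$. Then there is a path $(\eta_j)$ of type $\mu$ to $\nu$ such that, for all dominant characters $\lambda$ of $M$,
$$n_\lambda^\sharp(g)\ge\sum_jq_\lambda(\eta_j)-q_\lambda(\nu).$$
\end{prop}

The idea is to turn the lengths of the steps of a path into variables. We get a family of elements of $P_0$ over a polydisc. The bipartite form of $\Sigma$ provides a second, generically opposite, flag on the whole polydisc. The pairing between the two flags is a power series with known zeros.

\subsection{A family over a polydisc}

Let $\omega_i$ be the fundamental coweights. For $z\in T$ write $z=z_+z_-$, with $z_\pm=\prod_{i\in I_\pm}\omega_i(\alpha_i(z))$. Similarly write $\mu=\mu_++\mu_-$.

\begin{proof}[Proof of Proposition \ref{propext}]
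\emph{Step 1: the family.} Since $\mu$ is regular, $K\cap\ve^\mu K\ve^{-\mu}$ reduces into $\oP_0$, and $K\cap\ve^{-\mu}K\ve^\mu$ reduces into $P_0$. Hence
\begin{equation}\label{eqcox}
\text{if $g=k_1\ve^\mu k_2$ with $k_1,k_2\in K$, then $k_2k_1$ reduces into $P_0\gamma\oP_0$.}
\end{equation}
This property is invariant under conjugation by $K$. By the Jordan and Iwasawa decompositions, we may thus assume that $g$ lies in $P_0$, with torus part $t$ and $v(t)=\nu$, and satisfies \eqref{eqcox}.

Choose $g_+\in P_0\cap k_1\ve^{\mu_+}K$. Then $g_+$ and $g_+^{-1}g$ have types $\mu_+$ and $\mu_-$. Applying Lemma \ref{lem2} to both, we get $g=u_0\ve^{\eta_1}u_1\cdots\ve^{\eta_s}u_s$. Here $(\eta_j)$ is a path of type $\mu$ to $\nu$. For some $l$, the $\eta_j^+$ with $j\le l$ are multiples of $\mu_+$, and the others are multiples of $\mu_-$. Replacing $\ve$ by a root and rescaling $v$, we may assume that the $\eta_j$ are integral. Let $\oo_1$ be the valuation ring of a finite extension of $L$ over which everything is defined.

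Let $R=\oo_1[[X_1,\dots,X_s,(Y_i)_{i\in I}]]$, and let $R[1/X]$ be obtained by inverting the $X_j$. Define
$$\tilde g_j=u_0X_1^{\eta_1}u_1\cdots u_{j-1}X_j^{\eta_j},\qquad
\tilde g=\tilde g_s\,u_s\prod_i\omega_i(1+Y_i),\qquad
z_j=X_1^{\eta_1^+}\cdots X_j^{\eta_j^+}.$$
The element $\tilde g\in P_0(R[1/X])$ specializes to $g$ under $X_j\mapsto\ve$, $Y_i\mapsto0$. Put $z=z_s$. Then $z_+=z_l$, and all $\alpha_i(z)$ lie in the maximal ideal of $R$. The torus part $\tilde t$ of $\tilde g$ defines a flat morphism $\Spec R[1/X]\to T_{\oo_1}$, because $R$ is a completed local ring of $\mathbb A^s\times T$.

\smallskip
\emph{Step 2: there is $k_1\in G(R)$ with $\tilde g_j\in k_1z_jG(R)$ for all $j$.} Suppose that $k_1$ has been found for the indices up to $j$, starting with $\tilde g_0=z_0=1$. Put $\zeta=\eta_1^++\dots+\eta_j^+$ and $\zeta'=\eta_{j+1}^+$. Then $\tilde g_{j+1}\in k_1z_j\,h\,X_{j+1}^{\zeta'}G(R)$ for some $h\in G(R)$. As $g$ has type $\mu$, subadditivity shows that the specialization of $\tilde g_{j+1}$ has type exactly $\zeta+\zeta'$.

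Take a regular dominant weight $\lambda'$. Let $\Pi_\zeta$ and $\Pi_{\zeta'}$ be the projectors onto the lowest eigenspaces of $\zeta$ and $\zeta'$ in $V_{\lambda'}$. By the statement on types, the reduction $\bar h$ of $h$ satisfies $\Pi_\zeta\bar h\,\Pi_{\zeta'}\neq0$. If $\bar h\in P_0w\oP_0$, it follows that $\Pi_\zeta w\,\Pi_{\zeta'}\ne0$. So the faces of the weight polytope on which $\zeta$ and $w\zeta'$ are minimal meet, and hence share a vertex. This means that $w\in W_\zeta W_{\zeta'}$, the product of the stabilizers in the Weyl group. Therefore $\bar h\in P_\zeta\oP_{\zeta'}$, where $P_\zeta\supset P_0$ and $\oP_{\zeta'}\supset\oP_0$ are the parabolic subgroups defined by $\zeta$ and $-\zeta'$.

The multiplication $P_\zeta\times\oP_{\zeta'}\to G$ is smooth. So $h=h_1h_2$ with $h_1\in P_\zeta(R)$ and $h_2\in\oP_{\zeta'}(R)$. Conjugation by $X_n^{\eta_n^+}$ maps $P_\zeta(R)$ into itself for $n\le j$, and conjugation by $X_{j+1}^{-\zeta'}$ maps $\oP_{\zeta'}(R)$ into itself. Thus $k_1z_jh_1z_j^{-1}$ works for all indices up to $j+1$.

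\smallskip
\emph{Step 3: conjugation into the cross-section.} Write $\tilde g=k_1zk_2$ with $k_2\in G(R)$. By \eqref{eqcox}, $k_2k_1$ reduces into $P_0\gamma\oP_0$. Consider the morphism of smooth $R$-schemes
$$(U\cap\gamma U\gamma^{-1})\times\Sigma T\times\oU\to G,\qquad
(u,S,\bar u)\mapsto u\,(z^{-1}\bar u^{-1}z)\,S\,\bar u\,(zu^{-1}z^{-1}).$$
On the closed fiber it is $(u,S,\bar u)\mapsto uS\bar u$. This is an open immersion with image $\gamma UT\oU\supset P_0\gamma\oP_0$. By Hensel's lemma, $k_2k_1$ is the image of an $R$-valued point. With $k_3=k_2^{-1}uz^{-1}\bar u^{-1}z\in G(R)$ we obtain
\begin{equation}\label{eqsl}
\tilde g=k_3\,Sz\,k_3^{-1},\qquad k_1z_+=k_3Sz_+\cdot(z_+^{-1}\bar uz_+)(z_-u^{-1}z_-^{-1}).
\end{equation}
By the second equation and Step 2, $k_3Sz_+\in\tilde g_lG(R)$.

\smallskip
\emph{Step 4: the opposite flag.} Let $g\mapsto g^\top$ be the anti-involution of $G$ which fixes $T$ and induces transposition on each $\varphi_i(SL_2)$. It fixes the elements $s_i(a)\omega_i(-1)$. We can therefore write $Sz=S_+S_-z'$, where $z'\in zT(R)$ and $S_\pm=S_\pm^\top\in G(R)$ is a product of such elements with $i\in I_\pm$. Note that $z'_\pm$ commutes with $S_\mp$. It follows that
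$$y=k_3\,S_+S_-z'_+S_+\,k_3^\top\qquad\text{satisfies}\qquad y\,\tilde g^\top=\tilde g\,y.$$
By Step 3, $y=\tilde g_lk_4$ with $k_4\in G(R)$.

Over the fraction field of $R$, the centralizer of $\tilde t$ is $T$, and $\tilde g=h^{-1}\tilde th$ with $h\in U$. The identity for $y$ says that $hyh^\top$ commutes with $\tilde t$. So it lies in $T$, and so does its transpose $hk_4^\top\tilde g_l^\top h^\top$. As $\tilde g_l^\top h^\top\in\oP_0$, we get $h^{-1}\in k_4^\top\oP_0$. Consequently
\begin{equation}\label{eqpsi}
\psi\cdot h^{-1}e_\lambda=k_4^\top e_\lambda,\qquad\text{where }\psi=e_\lambda^*(k_4^\top e_\lambda)\in R.
\end{equation}
The vector on the right is unimodular over $R$, and $h$ fixes $e_{-\lambda}$. By \eqref{eqn}, at each height one prime of $R$ the number $n_\lambda(h)$ is the order of vanishing of $\psi$.

\smallskip
\emph{Step 5: the zeros of $\psi$.} For $\alpha>0$, the element
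$$D_\alpha=(1-\alpha(\tilde t))\prod_jX_j^{\max(0,-\pr\alpha{\eta_j})}$$
lies in $R$ and is divisible by no $X_j$. For distinct positive roots, the functions $1-\alpha$ have no common factor on $T_{\oo_1}$. By the flatness in Step 1, the $D_\alpha$ are pairwise coprime in the factorial ring $R$.

Let $\mathfrak p$ be a height one prime containing $D_\alpha$. Then $\tilde g\in G(R_{\mathfrak p})$, and its reduction is regular by \eqref{eqsl} and Section \ref{sec51}. Lemma \ref{lem1}(1) shows that $\operatorname{ord}_{\mathfrak p}\psi=\pr\lambda{\alpha^\vee}\operatorname{ord}_{\mathfrak p}D_\alpha$. Hence $\psi$ is divisible in $R$ by
\begin{equation}\label{eqdiv}
\prod_{\alpha>0}D_\alpha^{\pr\lambda{\alpha^\vee}}=\Delta_\lambda(\tilde t)\prod_jX_j^{q_\lambda(\eta_j)}.
\end{equation}

It remains to specialize. Write $h=h_Mh'$, with $h_M\in U\cap M$ and $h'$ in the unipotent radical of $MP_0$. Then $h^{-1}e_\lambda=h'^{-1}e_\lambda$, and $\tilde g=h'^{-1}\tilde mh'$, where $\tilde m$ is the image of $\tilde g$ in $M$. For roots $\alpha$ outside $M$ we have $\alpha(t)\ne1$. So Remark \ref{remU} shows that $h'$ has a specialization $h_0$. The element $h_0gh_0^{-1}$ lies in $P_0\cap M$ and has torus part $t$, whence $n_\lambda^\sharp(g)=n_\lambda(h_0)$. By \eqref{eqpsi}, this is the valuation of the specialization of $\psi$. By \eqref{eqdiv} and \eqref{eqD}, it is at least $\sum_jq_\lambda(\eta_j)-q_\lambda(\nu)$.
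\end{proof}

\subsection{The bound is attained}

\begin{proof}[Proof of Theorem \ref{thm1}(2)]
First let $G$ be split. We use only that $b$ and $\mu$ have the same class in $\pi_1(G)$, and that $\nu^+\preceq\mu$. Both follow from $X_\mu(b)\neq\emptyset$, see \cite{Ko2}. Let $J$ be the set of $i$ with $\pr{\alpha_i}{\nu^+}>0$. For rational $\mu'$ such that $\mu'-\mu$ lies in the span of the coroots, put
$$g(\mu')=\Sigma(a)\ve^{\mu'},\qquad a_i=\ve^{\pr{\varpi_i}{\mu'-\nu^+}}\ \ (i\in J),\qquad a_i=0\ \ (i\notin J).$$
By \eqref{eqconj}, $g(\mu')=\ve^\zeta g(\mu)\ve^{-\zeta}$, where $\zeta$ depends linearly on $\mu'-\mu$.

Let $\nu_0$ be the dominant conjugate of $\nu_{g(\mu')}$. We compute it at $\mu'=\nu^+$. The element $g(\nu^+)$ has type $\nu^+$, so $\nu_0\preceq\nu^+$. For $i\in J$, let $\lambda$ be a positive multiple of $\varpi_i$ in the root lattice. On $V_\lambda$ the operator $\ve^{\pr\lambda{\nu^+}}g(\nu^+)$ reduces to $\Sigma(a)\pi_\lambda$, which has trace $1$. Hence $\pr{\varpi_i}{\nu^+-\nu_0}=0$. Thus $\nu^+-\nu_0$ is a non-negative combination of the $\alpha_i^\vee$ with $i\notin J$, and it pairs non-positively with the corresponding roots. It follows that $\nu_0=\nu^+$.

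The class of $b$ comes from a basic element of the centralizer of $\nu^+$. Its Kottwitz invariant there differs from the class of $\mu$ by an integral combination of the $\alpha_i^\vee$ with $i\in J$. So the numbers $\pr{\varpi_i}{\mu-\nu^+}$, for $i\in J$, are non-negative integers, and $g(\mu)\in G(\oo_E)\ve^\mu$. For an element of $G(E)$, the cocharacter $\nu_g$ is the Newton homomorphism of $g\sigma$. By \cite{Ko1}, 4.13, we get $g(\mu)=x^{-1}b\sigma(x)$ for some $x\in X_\mu(b)$. Moreover $n_\lambda(x)=n^\sharp_\lambda(g(\mu))$ for the dominant characters $\lambda$ of $M$.

Now pass to the adjoint group. For rational $\delta>0$, Proposition \ref{propext} applies to $g(\mu')$ with $\mu'=\mu+\delta\sum_i\omega_i$. Together with \eqref{eqc}, it gives $n_i(x\ve^{-\zeta})\ge c_i(\mu',\nu)$ for $i\notin I_M$. Both sides are continuous in $\delta$. Hence $n_i(x)\ge c_i(\mu,\nu)$, and part (1) gives equality.

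Finally, let $G$ be the restriction of scalars of a split group $G_0$. Then $G(L)/K$ is a product of $r$ affine Grassmannians of $G_0$, which $b\sigma$ permutes cyclically. Transport all components of a point to the chosen factor. Then $X_\mu(b)$ becomes the set of chains $y_0,\dots,y_r=(b\sigma)^ry_0$ whose successive relative positions are the components $\mu_1,\dots,\mu_r$ of $\mu$. The split case, applied to $(b\sigma)^r$ and $\mu_1+\dots+\mu_r$, gives a point $y_0$ with $n_i(y_0)=r\,c_i(\unu,\nu)$ for the $i$ in question. The relative position of $y_0$ and $y_r$ is $\mu_1+\dots+\mu_r$. So the chain can be filled in within an apartment containing both.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $G$ and $M$ be the restrictions of scalars from $B$ of $GL_d$ and $GL_{d_1}\times GL_{d_2}$, with the lower triangular Borel subgroup. The lattices in question are the points of $X_\mu(b)$. Let $i$ be the $d_1$-th node of the factor $\tau$. By \eqref{eqn}, $n_i$ is the logarithm of the norm, relative to $\La^{(\tau)}$, of the $d_1$-th exterior power of the projector onto $N_1^{(\tau)}$. This is the colength of $\La^{(\tau)}\cap N_1$ in the projection of $\La^{(\tau)}$, which is $\ell_\tau(\La)$. Also $r\,c_i(\unu,\nu)=c$.
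\end{proof}

\section{Filtrations in characteristic $p$}\label{sec6}

Let $(N,\Psi)$ be an isocrystal of height $n$ with non-negative slopes over an algebraically closed field. Each vector is killed by a monic twisted polynomial of degree at most $n$ with integral coefficients. Hence for every $w\in N$,
\begin{equation}\label{eqst}
\text{the integral span of $w,\Psi w,\dots,\Psi^{n-1}w$ is $\Psi$-stable.}
\end{equation}
We also use two results of Bhatt and Scholze (\cite{BS}, Theorems 1.1 and 4.1). The Witt vector lattices between two given ones are parametrized by the perfection of a projective scheme, and $W(\oo)$ is a sheaf for the $v$-topology on perfect schemes.

\begin{proof}[Proof of Theorem \ref{thm2}]
As $A$ is reduced, equalities and integrality can be checked at geometric points. This gives the uniqueness statements. At a geometric point $s$, let $\pi_s$ be the projector onto the part with the first $x_1$ slopes. The lattice $\La_s^{(\tau)}$ has colength $\ell_\tau\le C$ in $\La_s^{(\tau)}+\pi_s\La_s^{(\tau)}$, by Corollary \ref{cor1}. So $p^C\wedge^j\pi_s$ is integral on $\wedge^j\La_s^{(\tau)}$.

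Let $A$ be perfect. It suffices to interpolate the $\pi_s$. Let $\La'=\wedge^{x_1}\La$, of rank $n$, and let $\Psi=p^{-x_2}\wedge^{x_1}F$. At each point, $\Psi$ has slope $0$ with multiplicity one, and its other slopes are positive. Let $Y$ be the perfect scheme of $\Psi$-stable lattices between $\La'$ and $p^{-nx_2}\La'$. It is quasi-compact and universally closed over $\Spec A$, and surjective by \eqref{eqst}. Hence it is a $v$-cover.

For the universal lattice, the breakpoint $(1,0)$ lies on the Hodge polygon. So its unit root line splits off (\cite{Ka}, Theorem 2.4.2; \cite{MV}, Theorem 8). This gives a projector $\Pi$ of $\La'[1/p]$ over $Y$ with values $\wedge^{x_1}\pi_s$. For an endomorphism $u$ of $\La$, let $\partial u$ be the induced derivation on $\La'$. The formula $\tr(\pi u)=\tr(\Pi\,\partial u)$ defines an endomorphism $\pi$ of $\La[1/p]$ over $Y$ with values $\pi_s$. Then $p^C\pi$ is integral, and it descends to $A$.

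Now let $A$ be regular. The ring $W=W(A^{\rm perf})$ is the completion of the union of the closed subrings $R_n=\sigma^{-n}(\tilde A)$. It is faithfully flat over each of them, by Kunz's theorem. Over $W$ we have $\pi$, with image $N_1$ and kernel $N_2$. Choose an idempotent $\pi'$ which is defined over some $R_n[1/p]$ and is close to $\pi$. Its kernel is a complement of $N_1$, and its image is the graph of a map $u:N_1\to N_2$.

The span $N(m)$ of $F^m(\operatorname{im}\pi')$ is defined over $R_n[1/p]$, and it is the graph of $F^muF^{-m}$. The slopes of $\operatorname{Hom}(N_1,N_2)$ are at least $1/m_0$ at all points, for some integer $m_0>0$. Applying \eqref{eqst} to $p^{-1}F^{m_0}$ shows that $F^muF^{-m}$ tends to $0$ uniformly. So for large $m$ the projector onto $N(m)$ along $\ker\pi'$ exists over $W[1/p]$, hence over $R_n[1/p]$. These projectors converge to a projector onto $N_1$. Thus $N_1$ is defined over $R_n[1/p]$. Being spanned by $F^nN_1$, it is defined over $\tilde A[1/p]$.

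The remaining assertion says that multiplication by $p^C$ on $Q=\wedge^j\La^{(\tau)}\cap\wedge^jN_1^{(\tau)}$ extends to a linear map $\wedge^j\La^{(\tau)}\to Q$. This holds over $W$. As $\tilde A$ is noetherian, it holds over $\tilde A$ by faithful flatness.
\end{proof}

\section{Lifting the filtration}\label{sec7}

\begin{proof}[Proof of Theorem \ref{thm3}]
All deformations carry the action of $\oo_B$. Lifting $H_2\subset H$ is the same as lifting $H\to H_1$. The functor $\mathcal D$ of such lifts is closed in $\Def(H)\times\Def(H_1)$, compare \cite{RZ1}, Proposition 2.9. Given two lifts $\mathcal H_2,\mathcal H_2'\subset\mathcal H$, the map $\mathcal H_2\to\mathcal H/\mathcal H'_2$ reduces to zero, so it vanishes by rigidity. Thus $\mathcal D\to\Def(H)$ is a monomorphism, and hence a closed immersion.

By Grothendieck-Messing theory \cite{Me}, lifting a point of $\mathcal D$ along a square zero thickening means lifting the Hodge filtrations to $\oo_B$-stable summands $\Fil_1\subset\mathbb D(\mathcal H_1)$ and $\Fil\subset\mathbb D(\mathcal H)$ with $\Fil_1\subset\Fil$. Choose first $\Fil_1$ and then $\Fil/\Fil_1$. This shows that $\mathcal D$ is formally smooth of relative dimension $\sum_\tau\big(f_1(d_1-f_1)+f_2(d-f)\big)$. The relative dimension of $\Def(H)$ is $\sum_\tau f(d-f)$, and the difference is $\theta(H)$.

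By Corollary \ref{cor1}, it remains to show that $c+\theta_0=\min\theta(H')$. For $GL_d$ and the node $d_1$, the function in \eqref{eqc} is $q(\eta)=\sum_{j\le d_1<l}\max(0,\eta^{(j)}-\eta^{(l)})$, where the $\eta^{(j)}$ are the entries of $\eta$. Hence $c+\theta_0$ is the minimum of $\sum_j q(\eta_j)$ over the paths of type $\unu'$ to $\nu'$. Suppose that $\eta\in\{0,1\}^d$ has $f(\tau)$ ones, of which $u$ lie among the first $d_1$ entries. Then
$$q(\eta)=\phi_\tau(u):=u\,(d_2-f(\tau)+u).$$

Given $H'$, let $\eta_\tau$ be the $M$-dominant vector of this kind with $u=f_1(\tau)$. By Mazur's inequality for $H_1'$ and $H_2'$, we can write $\nu'$ as a rational convex combination $\sum_wa_w\,w(\sum_\tau\eta_\tau)$, with $w\in S_{d_1}\times S_{d_2}$. The vectors $a_ww\eta_\tau$ form a path of type $\unu'$ to $\nu'$. So $c+\theta_0\le\theta(H')$.

Conversely, take a minimal path. Split each step, within its chamber, into a central vector and positive multiples of non-central vectors in $\{0,1\}^d$. As the type is $\sum m_\tau$, we can regroup the pieces as $\nu'=\sum_\tau y_\tau$, where $y_\tau$ is a convex combination of permutations of $m_\tau$. For a slope $\beta$ of multiplicity $h_\beta$ in $\nu'$, let $Y_{\tau\beta}$ be the sum of the entries of $y_\tau$ at the positions of $\beta$. Let $u_\tau$ be the sum of the $Y_{\tau\beta}$ over the slopes of $N_1$. Then
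\begin{equation}\label{eqY}
0\le Y_{\tau\beta}\le h_\beta,\qquad\sum_\beta Y_{\tau\beta}=f(\tau),\qquad\sum_\tau Y_{\tau\beta}=\beta h_\beta\in\zz.
\end{equation}
Extend $\phi_\tau$ from the integers by linear interpolation. It is convex, so $\sum_\tau\phi_\tau(u_\tau)\le c+\theta_0$.

Add to \eqref{eqY} the conditions that each $u_\tau$ stays between the floor and the ceiling of its present value. The resulting constraints come from two laminar families of sets of indices $(\tau,\beta)$. They are therefore totally unimodular, and define a polytope with integral vertices. The function $\sum_\tau\phi_\tau(u_\tau)$ is affine on this polytope. Hence we may assume that all $Y_{\tau\beta}$ are integers.

For each $\beta$, take the $W(k)$-module with generators $e_{\tau,j}$, for $\tau\in\zz/r\zz$ and $j\in\zz$, and relations $e_{\tau,j+h_\beta}=pe_{\tau,j}$. Put $Fe_{\tau-1,j}=e_{\tau,j+Y_{\tau\beta}}$. By \eqref{eqY}, this is a Dieudonn\'e module with $\oo_B$-action, of type $(h_\beta,(Y_{\tau\beta})_\tau)$, on which $F^r$ has the single slope $\beta$. The direct sum over $\beta$ defines an $H'$ of type $(d,f)$ which is isogenous to $H$. It satisfies $\theta(H')=\sum_\tau\phi_\tau(u_\tau)\le c+\theta_0$.
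\end{proof}

\end{document}
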